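\documentclass[amsmath,amssymb,11pt,nofootinbib,prd]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{lemma}{Lemma}
\newcommand{\ep}{\epsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Non-Linear Cosmological Perturbations Through a Non-Singular Bounce:\\
A Convergent Gradient Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We follow long-wavelength inhomogeneities through a non-singular bounce using
the full non-linear field equations, with no assumption of symmetry. We consider
beyond-Horndeski theories up to quartic order, which include
ghost-condensate/Galileon bounces as well as fully stable ones. For analytic
initial data, we prove that the expansion in spatial gradients converges to an
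exact solution throughout the bounce, provided the homogeneous solutions forming
its leading term keep a non-zero kinetic coefficient. Neither
$\gamma$-crossing nor an imaginary speed of sound is an obstacle. For a curvature
perturbation of any amplitude that varies on a large scale $L$, the spatial
metric is preserved up to the scale factor and a correction of order $L^{-2}$. We
give this correction explicitly and bound the remainder by a constant times
$L^{-4}$, uniformly in the amplitude. We also show that, in the presence of a
gradient instability, analyticity cannot be weakened to smoothness even at linear
order.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In general relativity with ordinary matter, the expansion of the universe starts
from a singularity. Scalar fields with suitable derivative interactions offer an
alternative, in which an earlier contraction turns smoothly into expansion
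\cite{Buchbinder,Easson,CaiEasson}. The seeds of structure can then be produced
during the contraction. Such a scenario is predictive only if one knows what the
bounce does to them.

Battarra, Koehn, Lehners and Ovrut \cite{BKLO} studied this question for a
ghost-condensate/Galileon bounce. They integrated the linearized equations
numerically and found that long-wavelength curvature perturbations are conserved,
although the speed of sound is briefly imaginary. They also showed that the
singularity of the usual perturbation equation, now called $\gamma$-crossing, is
harmless. The linear theory has since been developed much further. Regularity at
$\gamma$-crossing has been established in other gauges and in wider classes of
theories \cite{Ijjas,MRV,Raveendran}, and the validity of the effective
description has been examined \cite{KLO}. Instabilities turned out to be generic
in Horndeski theories \cite{Libanov,Kobayashi} and avoidable beyond them
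\cite{CaiPiao,Creminelli,MRV}. The growth of the non-constant mode and the
bispectrum have been estimated perturbatively \cite{Quintin}; see \cite{An} for
recent work on non-Gaussianity.

Much less is known beyond perturbation theory. The simulations of
\cite{Xue,Corman} use a ghost field to produce the bounce, while for Horndeski
theories the groundwork for simulations was laid at linear order in \cite{IPS}.
The main analytic tool is the gradient expansion \cite{Salopek,LMS}, which has
been carried to second order for Galileon and beyond-Horndeski inflation
\cite{TK,Frusciante,Takamizu} and adapted to anisotropic backgrounds
\cite{Tanaka,Saito}. These treatments are formal, in that they assume a solution
with such an expansion to exist. At a bounce this is a serious assumption. The
customary expansion parameter $k/(aH)$ diverges, and in the model of \cite{BKLO}
the equations even cease to be hyperbolic. Similarly, the classification of
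inhomogeneous bounces in \cite{LLV} rests on the postulate that neighboring
points evolve independently.

In this paper we ask whether an inhomogeneous solution exists all the way through
the bounce, and how much it can differ from the long-wavelength approximation.
Our answer is that the gradient expansion \emph{converges}. An analytic
inhomogeneous universe of long enough wavelength passes through the bounce
whenever each of its ``separate universes'' does, even with finite shear
(Theorem~\ref{th:main}). The conservation law of \cite{BKLO} then extends to
scalar and tensor perturbations of arbitrary amplitude, in a class of theories
with four free functions, with a uniform error bound
(Theorem~\ref{th:transfer}). To our knowledge, neither existence nor a non-linear
error bound was previously known for these bounces. The proof rests on a
cancellation of derivatives, which turns the exact equations into a first-order
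system that is regular at $\gamma$-crossing.

\section{The model}

We consider a single scalar field with timelike gradient, and use it as the time
coordinate $t$. In reduced Planck units, the theories of \cite{GLPV} up to
quartic order have the action
\begin{equation}\label{action}
\int dt\,d^3x\,N\sqrt h\,\Big[A_2+A_3K+A_4\big(K^2-K_{ij}K^{ij}\big)+B_4R\Big].
\end{equation}
Here $N$ is the lapse, and $K_{ij}$ and $R$ are the extrinsic curvature and Ricci
scalar of the slices. The coefficients are functions of $(t,N)$. We assume that
they and their $t$-derivatives are continuous, and holomorphic in $N$, on an open
subset of $\mathbb R\times\mathbb C$ on which $NA_4\neq0$. Solutions are always
understood to stay in this set. The scalar field equation follows from the metric
equations by the Bianchi identity.

It is convenient to define
\begin{equation}
\alpha=-\frac{N}{2A_4},\qquad \beta=NB_4,\qquad
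U(t,N,p)=-\tfrac34\alpha\,(p-A_3)^2-NA_2,
\end{equation}
where $p$ will be the momentum conjugate to the volume. Subscripts $t,N,p$ denote
partial derivatives, and a dot denotes the total derivative with respect to $t$.
A flat Friedmann-Lema\^itre background obeys
\begin{equation}\label{bg}
3\dot a/a=U_p,\qquad \dot p=-U,\qquad U_N=0 ,
\end{equation}
a special case of the equations of the next section. Two further quantities will
be important:
\begin{equation}\label{thetaD}
\theta=\tfrac13U_{pN},\qquad D=-U_{NN}.
\end{equation}
We will see in Section~\ref{sec:short} that the kinetic coefficient of the
curvature perturbation is $a^3D/\theta^2$. Thus $\gamma$-crossing occurs at
$\theta=0$, and $D>0$ is the condition for the absence of a scalar ghost. We call
a background \emph{regular} on $I=[t_0,t_1]$ if $N>0$ and $D\neq0$ there. Nothing
is required of the Hubble rate $H=\dot a/(Na)$, of $\theta$, or of the speed of
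sound.

The model of \cite{BKLO} has the Lagrangian
$\frac12{}^{(4)}\!R+P+g(\phi)X\Box\phi$, with $X=-\frac12(\partial\phi)^2$ and
\begin{equation}\label{model}
P=(1-2T)X+TX^2,\qquad g=g_0T,\qquad T=(1+2\kappa\phi^2)^{-2}.
\end{equation}
Take $t=\pm\phi$, and let $v=\pm1/N$ be the proper velocity of the field. With
$n^\mu$ the unit normal, $\Box\phi=-vK-n^\mu\partial_\mu v$. An integration by
parts gives \eqref{action} with
\begin{equation}
A_2=P+\tfrac16g_{,\phi}v^4,\qquad A_3=-\tfrac13gv^3,\qquad -A_4=B_4=\tfrac12 .
\end{equation}
Then $U=-3NH^2-NA_2$ with $H=(A_3-p)/2$. Using $N\partial_N=-v\partial_v$, we find
\begin{gather}
U_N=-3H^2-P+v^2P_{,X}-3gHv^3+\tfrac12g_{,\phi}v^4,\qquad
\theta=H+\tfrac12gv^3,\\
D=v^2\cP/N,\qquad
\cP=P_{,X}+v^2P_{,XX}-6gHv+\tfrac32g^2v^4+2g_{,\phi}v^2 ,
\end{gather}
in agreement with the Friedmann equation and the kinetic coefficient of
\cite{BKLO}. The positivity of $\cP$ was checked numerically there. It also
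follows by using $U_N=0$ to eliminate $1-2T$:
\begin{equation}
\cP=\frac{3H^2}{X}+(3T+2g_{,\phi})X+6g^2X^2 .
\end{equation}
Since $|g_{,\phi}|\le2\sqrt{2\kappa}\,|g_0|T$, this is positive whenever
$4\sqrt{2\kappa}\,|g_0|<3$. For the values $\kappa=1/4$, $g_0=1/100$ of
\cite{BKLO}, every background is therefore regular as long as $v\ne0$.

\section{Non-linear perturbations in unitary gauge}

\subsection{Apparent loss of derivatives in the equations of motion}

We set the shift to zero and write
\begin{equation}
ds^2=-N^2dt^2+\ep^{-2}h_{ij}\,dy^idy^j ,
\end{equation}
so that fields varying on a unit scale in $h_{ij}$ have physical wavelength
$L=1/\ep$. From now on $\nabla$, $R_{ij}$ and the raising of indices refer to
$h_{ij}$. We split the momentum into its trace and trace-free (TF) parts,
\begin{equation}
\pi^i{}_j=A_3\delta^i_j-2A_4\big(K^i{}_j-K\delta^i_j\big)
=p\,\delta^i_j+S^i{}_j,\qquad S^2\equiv S^i{}_jS^j{}_i .
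\end{equation}
The exact field equations, derived in Appendix~\ref{app:eom}, are
\begin{align}
\dot h_{ij}&=2V_{ij},\qquad
V_{ij}\equiv\alpha S_{ij}+\tfrac13U_ph_{ij},\label{E1}\\
\dot p&=\tfrac12\alpha S^2-U+\tfrac13\ep^2\big(\beta R-4\nabla^2\beta\big),
\label{E2}\\
\dot S^i{}_j&=-U_pS^i{}_j
+2\ep^2\big(\nabla^i\nabla_j\beta-\beta R^i{}_j\big)^{\rm TF},\label{E3}\\
0&=\cC\equiv U_N+\tfrac12\alpha_NS^2-\ep^2\beta_NR,\label{E4}\\
0&=\nabla_i\pi^i{}_j .\label{E5}
\end{align}
For an arbitrary lapse, the evolution equations \eqref{E1}--\eqref{E3} imply
\begin{equation}\label{noether}
\partial_t\big(\sqrt h\,\nabla_i\pi^i{}_j\big)=-\sqrt h\;\cC\,\partial_jN .
\end{equation}
We keep the definition of $\theta$, and extend that of $D$ to $D=-\cC_N$.

Where $D\neq0$, the constraint \eqref{E4} determines $N$ in terms of $p$, $S^2$
and $R$, and no inverse power of $H$ or $\theta$ appears. A different difficulty
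arises instead. The term $\nabla_i\nabla_j\beta$ now contains two derivatives of
the momentum and four of the metric. One time derivative thus seems to cost two
spatial derivatives, as in the heat equation, whose derivative expansion diverges
for general analytic data. We now show that this loss is only apparent.

\subsection{A regular first-order system}

The first step is an evolution equation for the lapse. From \eqref{E1} we have
$V_{ij}-Vh_{ij}=\alpha(\pi_{ij}-A_3h_{ij})$, where $V=V^i{}_i$. Define
\begin{equation}
W_{ij}\equiv\partial_N\big[\alpha(\pi_{ij}-A_3h_{ij})\big]
=\alpha_NS_{ij}-2\theta h_{ij}.
\end{equation}
The Ricci scalar evolves as
$\dot R=-2V^{ij}R_{ij}+2\nabla^i\nabla^j(V_{ij}-Vh_{ij})$. By \eqref{E5}, the
derivatives acting on $\pi_{ij}$ drop out of both divergences, so that
\begin{equation}\label{Rdot}
\dot R=-2V^{ij}R_{ij}+2W^{ij}\nabla_i\nabla_jN+2W_N^{ij}\nabla_iN\nabla_jN .
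\end{equation}
The time derivative of \eqref{E4} reads
\begin{equation}
D\dot N=\cC_t+3\theta\dot p+\alpha_NS^j{}_i\dot S^i{}_j-\ep^2\beta_N\dot R .
\end{equation}
By \eqref{E2} and \eqref{E3}, the derivatives of $\beta$ in the two middle terms
add up to
\begin{equation}
2\ep^2W^{ij}\nabla_i\nabla_j\beta
=2\ep^2W^{ij}\big(\beta_N\nabla_i\nabla_jN+\beta_{NN}\nabla_iN\nabla_jN\big).
\end{equation}
The second derivatives of $N$ therefore cancel against those in \eqref{Rdot},
leaving
\begin{align}
D\dot N={}&\cC_t+\theta\big(\tfrac32\alpha S^2-3U+\ep^2\beta R\big)
-\alpha_N\big(U_pS^2+2\ep^2\beta S^{ij}R_{ij}\big)\nonumber\\
&+2\ep^2\beta_NV^{ij}R_{ij}
+2\ep^2\big(\beta_{NN}W^{ij}-\beta_NW_N^{ij}\big)\nabla_iN\nabla_jN .
\label{Ndot}
\end{align}

This is not yet enough, because $\dot N$ still contains the Ricci tensor. The
second step is to treat the curvature as an unknown, an idea familiar from
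first-order reductions of general relativity \cite{Friedrich}. Let
$Q_{ij}=S_{ij}-\frac12ph_{ij}$, so that
$V_{ij}=\alpha(Q_{ij}+\frac12A_3h_{ij})$. In a coordinate chart, collect into one
vector $w$ the components of
\begin{equation}\label{w}
h_{ij},\quad Q_{ij},\quad N,\quad \nu_i=\ep\partial_iN,\quad
\ep\Gamma^k_{ij},\quad \ep^2R_{ij},\quad
Z_{kij}=\ep(\nabla_kQ_{ij}-\nabla_iQ_{kj}).
\end{equation}
We claim that every solution of \eqref{E1}--\eqref{E5} with $D\neq0$ satisfies a
system
\begin{equation}\label{system}
\dot w=f(t,w)+\ep\,\mathsf M^k(t,w)\,\partial_kw ,
\end{equation}
where $f$ and $\mathsf M^k$ are independent of $\ep$, continuous in $t$, and
holomorphic in $w$ wherever $D\det h\neq0$.

Call an expression \emph{algebraic} if it is a function of $(t,w)$ with these
properties, and \emph{admissible} if it has the form of the right-hand side of
\eqref{system}. Acting with $\ep\nabla$ on an algebraic tensor gives an
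admissible one. The product of an algebraic and an admissible expression is
admissible. In three dimensions the Riemann tensor is determined by the Ricci
tensor, so $\ep^2R_{ijkl}$ is algebraic. We now go through the list \eqref{w}.
\begin{itemize}
\item By \eqref{E1} and \eqref{Ndot}, $\dot h_{ij}$ and $\dot N$ are algebraic.
Hence $\dot\nu_i=\ep\partial_i\dot N$ and
$\ep\dot\Gamma^k_{ij}=\ep(\nabla_iV^k{}_j+\nabla_jV^k{}_i-\nabla^kV_{ij})$ are
admissible.
\item In $\dot Q_{ij}$ the Laplacians from \eqref{E2} and \eqref{E3} cancel, and
\begin{equation}
\dot Q_{ij}=2\ep^2\nabla_i\nabla_j\beta+F_{ij}
\end{equation}
with $F_{ij}$ algebraic. The first term equals $2\ep\nabla_i(\beta_N\nu_j)$ and
is admissible.
\item In $\dot Z_{kij}$ the third derivatives of $\beta$ form a commutator:
\begin{equation}
\dot Z_{kij}=2\ep^2[\nabla_k,\nabla_i](\beta_N\nu_j)
+\ep(\nabla_kF_{ij}-\nabla_iF_{kj})
-\ep\dot\Gamma^l_{kj}Q_{il}+\ep\dot\Gamma^l_{ij}Q_{kl}.
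\end{equation}
The first term is algebraic and the others are admissible.
\item The tensor
\begin{equation}
Y_{kij}\equiv\ep(\nabla_kV_{ij}-\nabla_iV_{kj})
=\alpha Z_{kij}+\nu_k\partial_NV_{ij}-\nu_i\partial_NV_{kj}
\end{equation}
is algebraic. The standard variation
$\dot R_{ij}=\nabla^k\nabla_iV_{kj}+\nabla^k\nabla_jV_{ki}-\nabla^2V_{ij}
-\nabla_j\nabla_iV$ can be rearranged as
\begin{equation}
\ep^2\dot R_{ij}=-\ep\nabla^kY_{kij}+\ep\nabla_j\big(h^{kl}Y_{kil}\big)
+\ep^2[\nabla^k,\nabla_j]V_{ki},
\end{equation}
which is admissible.
\end{itemize}
This proves \eqref{system}. Only algebra and differentiation were used, so the
conclusion also holds for formal power series in $\ep$ whose leading term has
$D\det h\ne0$.

\section{Evolving through a non-singular bounce}

\subsection{Initial conditions}

Initial data consist of a metric $h_{ij}$ and a symmetric tensor $\pi_{ij}$
obeying \eqref{E5} on a real-analytic three-manifold $\cM$. We take them to be
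analytic in $y$ and in $\ep^2$ near $\ep=0$. We also choose a continuous positive
root $N(t_0,y)$ of \eqref{E4} at $\ep=0$. If $D\neq0$, the implicit function
theorem makes this root analytic and continues it to small $\ep$. The Hamiltonian
constraint thus places no differential restriction on the data. For example,
\emph{any} analytic metric is allowed together with $S_{ij}=0$ and the background
value of $p$.

At $\ep=0$, Eqs.~\eqref{E1}--\eqref{E4} contain no spatial derivatives. Their
solution at a point $y$ is a Bianchi~I cosmology, the \emph{separate universe} at
$y$. We call it regular if it exists on all of $I$ with $N>0$ and $D\ne0$.

\subsection{Convergence of the gradient expansion}

\begin{theorem}\label{th:main}
Let $\cM$ be compact, and take initial data as above for which every separate
universe is regular on $I$. Then there is $\ep_0>0$ such that, for
$0<\ep<\ep_0$, Eqs.~\eqref{E1}--\eqref{E5} have a solution with these data on all
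of $I\times\cM$, with $h_{ij}$ positive definite, $N>0$ and $D\neq0$. The
solution is the sum of a power series in $\ep^2$, which converges uniformly
together with its spatial derivatives. The leading term is the family of separate
universes.
\end{theorem}

In particular, if all separate universes contract at $t_0$ and expand at $t_1$,
the same is true at every point of the exact solution for small $\ep$.

We need a form of the Cauchy-Kovalevskaya theorem that reaches a prescribed final
time. It is proved in Appendix~\ref{app:lemma}. Distances are measured in the
maximum norm.

\begin{lemma}
Consider a system of the form \eqref{system} with $\ell$ components. Let
$\cK\subset\mathbb C^\ell$ be a compact set such that all solutions of
$\dot w=f(t,w)$ starting in $\cK$ at $t_0$ exist on $I$. Then there is
$\delta>0$, and for each $r\in(0,\delta]$ there are $\ep_1,C_0>0$, with the
following property. Suppose $w_{\rm in}(\ep,y)$ is holomorphic for
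$|\ep|<\eta_0$, $|y-y_0|<3r$, with values within $\delta$ of $\cK$. Then
\eqref{system} has a solution with $w(t_0)=w_{\rm in}$ that is $C^1$ in $t\in I$,
holomorphic for $|\ep|<\min(\eta_0,\ep_1)$, $|y-y_0|<r/6$, and bounded by $C_0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We first solve \eqref{E1}--\eqref{E4} as a formal series in $\ep^2$. The leading
term is given by the separate universes. It is analytic in $y$, because it solves
the ordinary differential equations \eqref{E1}--\eqref{E3}, \eqref{Ndot} at
$\ep=0$ with analytic initial values. At order $\ep^{2n}$, since $D\neq0$,
Eq.~\eqref{E4} expresses the coefficient of $N$ linearly through that of
$\pi^i{}_j$, plus terms of lower order. Equations~\eqref{E1}--\eqref{E3} then
become linear ordinary differential equations with known sources, which have a
unique solution on $I$. The coefficients obtained are real analytic tensor fields
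on $\cM$. By \eqref{noether} the series satisfies \eqref{E5} as well.

It follows that the formal series $w$ built from \eqref{w} satisfies
\eqref{system}. Its leading term solves $\dot w=f$ on all of $I$. We may thus
apply the Lemma around any $y_0$, taking for $\cK$ the values of
$w_{\rm in}(0,y)$ on a closed coordinate ball and choosing $r$ and $\eta_0$
small. This gives a true solution of \eqref{system}, holomorphic in $\ep$.

Now \eqref{system} has only one formal solution with given data, since each
coefficient after the first obeys a linear ordinary differential equation sourced
by the earlier ones. Our formal series is therefore the Taylor series of the true
solution, and converges. Evaluate any of \eqref{E1}--\eqref{E5} on the sum. The
difference of the two sides is holomorphic in $\ep$ and has zero Taylor series,
so it vanishes.

The sums agree where charts overlap, because the coefficients are tensors, and
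finitely many charts cover $\cM$. For real $\ep$ the solution is real. Since
$\det h$, $N$ and $D$ do not vanish in the domain of \eqref{system}, the stated
signs follow by continuity.
\end{proof}

Any other solution with the same initial $(h,\pi,N)$ and $D\neq0$, holomorphic in
$y$ on a fixed complex neighborhood, also solves \eqref{system}. It coincides
with ours by the uniqueness part of the Cauchy-Kovalevskaya theorem, which holds
for coefficients that are merely continuous in time \cite{Nishida}.

The hypothesis of Theorem~\ref{th:main} can be checked at finite shear. Consider
the pure ghost condensate $P=-X+X^2$, which is \eqref{model} with
$\kappa=g_0=0$. In each separate universe $\sqrt h\,S^i{}_j$ and
$\sqrt h\,vP_{,X}$ are conserved, and hence so is
$\sigma=S^2/[2X(1-2X)^2]$. We have $D=2X(6X-1)/N$, and \eqref{E4} becomes
\begin{equation}
3H^2=XF(X),\qquad F(X)=3X-1+\sigma(1-2X)^2 .
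\end{equation}
For $\frac16<X<\frac12$ the volume $\sqrt h\propto[(1-2X)\sqrt X]^{-1}$ increases
with $X$. The function $F$ is convex, with $F(\frac12)=\frac12$ and
$F(\frac16)=\frac49\sigma-\frac12$. If $\sigma<\frac98$, it has exactly one zero
$X_b$ in this range, and the zero is simple. A contracting solution then bounces
at $X_b$ and stays in $[X_b,\frac12)$ for all time. Consequently, all analytic
data on a compact manifold with
\begin{equation}
H<0,\qquad \tfrac16<X<\tfrac12,\qquad \sigma<\tfrac98
\end{equation}
at every point bounce everywhere, if their wavelength is long enough. For
$\sigma>\frac98$ the function $F$ has no zero, and the separate universe reaches
$D=0$ while still contracting.

\subsection{Results for the evolution of curvature perturbations}

We now turn to data that look locally like a given regular background
$(a,\bar p,\bar N)$, normalized to $a(t_0)=1$:
\begin{equation}\label{data}
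h_{ij}(t_0)=\gamma_{ij},\qquad
\pi^i{}_j(t_0)=\bar p(t_0)\,\delta^i_j+\ep^2\Sigma^i{}_j,\qquad
\nabla_i\Sigma^i{}_j=0 .
\end{equation}
The metric $\gamma_{ij}$ carries the constant scalar and tensor modes, and the
symmetric tensor $\Sigma_{ij}$ carries the non-constant ones. This is the
non-linear version of the initial conditions of \cite{BKLO}, in which the
logarithmic rate of change of the curvature perturbation is of order $k^2$.

To give the length $L=1/\ep$ a definite meaning, we say that $(\gamma,\Sigma)$
has \emph{unit scale} if every point is the origin of a chart in which the
components extend holomorphically to $|y|<1$, with
$|\gamma_{ij}-\delta_{ij}|\le\frac1{10}$ and $|\Sigma_{ij}|\le1$. Any analytic
data of the form \eqref{data} on a compact manifold can be brought to unit scale
by constant rescalings of $\gamma$, $\Sigma$ and $\ep$. The condition does not
limit the amplitude. If $\gamma_{ij}=e^{2\zeta_0}\delta_{ij}$ in global
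coordinates, $\zeta_0$ may change by any amount over many such charts.

Define the following background quantities, with all integrals running from $t_0$
to $t$:
\begin{gather}
J=\frac1{a^3}\int a\beta\,dt,\qquad
\omega=4\big(a\beta_N-a^3\theta J\big),\\
I_S=-\frac14\int\frac{\theta\omega}{a^3D}\,dt,\quad
\cA_S=\int\frac{\theta^2}{a^3D}\,dt,\quad
I_T=\int\alpha J\,dt,\quad
\cA_T=\int\frac{\alpha}{a^3}\,dt .
\end{gather}
Every integrand is continuous across the bounce.

\begin{theorem}\label{th:transfer}
For each regular background on $I$ there are constants $\ep_*,C>0$, depending
only on the theory and on this background, such that the following holds. For
any data \eqref{data} of unit scale, on any $\cM$, and any $0<\ep<\ep_*$, the
gradient expansion converges to a solution on $I\times\cM$, and
\begin{align}
\frac{h_{ij}(t)}{a^2(t)}=\gamma_{ij}+2\ep^2\Big[&(I_SR+\cA_S\Sigma)\gamma_{ij}
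-2I_T\big(R_{ij}-\tfrac14R\gamma_{ij}\big)\nonumber\\
&+\cA_T\big(\Sigma_{ij}-\tfrac12\Sigma\gamma_{ij}\big)\Big]+\mathcal E_{ij},
\qquad |\mathcal E|_\gamma\le C\ep^4 .\label{transfer}
\end{align}
Here $R_{ij}$ and $R$ are the curvatures of $\gamma_{ij}$, and
$\Sigma=\Sigma^i{}_i$.
\end{theorem}

\begin{proof}
We repeat the previous proof with uniform constants. Let $\cK$ consist of the
vectors $(c,-\frac12\bar pc,\bar N,0,0,0,0)$ at $t_0$, where $c$ is a complex
symmetric matrix with $|c_{ij}-\delta_{ij}|\le\frac1{10}$. Such matrices are
invertible. The corresponding solution of $\dot w=f$ is
$(a^2c,-\frac12\bar pa^2c,\bar N,0,0,0,0)$. For real $c$ this is just the
background, and for complex $c$ it follows by analytic continuation. The Lemma
supplies $\delta$, and we set $r=\min(\delta,\frac16)$.

On $|y|<\frac12$, Cauchy's inequalities bound the first two derivatives of
$\gamma$ and $\Sigma$ by numerical constants. Together with the implicit function
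theorem for \eqref{E4}, this gives an $\eta_0$, independent of the data, such
that $w_{\rm in}$ is holomorphic and within $\delta$ of $\cK$ for $|\ep|<\eta_0$.
Put $\ep_*=\frac12\min(\eta_0,\ep_1)$. Near the origin of each chart, $h_{ij}$ is
then holomorphic, even in $\ep$, and bounded by $C_0$ for $|\ep|<2\ep_*$. For
$\ep<\ep_*$, the terms beyond order $\ep^2$ therefore sum to at most
$\frac43C_0(\ep/2\ep_*)^4$.

It remains to compute the terms of order $\ep^2$, which we label $(1)$. At leading
order $h_{ij}=a^2\gamma_{ij}$ and the lapse is homogeneous, so the terms
$\ep^2\nabla\nabla\beta$ start at order $\ep^4$. Using \eqref{bg},
Eqs.~\eqref{E2} and \eqref{E3} combine into
$\partial_t(a^3\pi_{(1)}{}^i{}_j)=-2a\beta\,G^i{}_j$, where $G_{ij}$ is the
Einstein tensor of $\gamma_{ij}$. Hence
\begin{equation}
\pi_{(1)}{}^i{}_j=a^{-3}\Sigma^i{}_j-2JG^i{}_j,\qquad
3p_{(1)}=a^{-3}\Sigma+JR .
\end{equation}
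The constraint \eqref{E4} gives $DN_{(1)}=3\theta p_{(1)}-\beta_NR/a^2$, that is,
\begin{equation}\label{N1}
N_{(1)}=\frac{\theta\Sigma-\frac14\omega R}{a^3D}.
\end{equation}
Finally $V_{(1)}{}^i{}_j=\alpha Q_{(1)}{}^i{}_j+\theta N_{(1)}\delta^i_j$, with
\begin{equation}
Q_{(1)}{}^i{}_j=a^{-3}\big(\Sigma^i{}_j-\tfrac12\Sigma\delta^i_j\big)
-2J\big(R^i{}_j-\tfrac14R\delta^i_j\big).
\end{equation}
By \eqref{E1}, the coefficient of $\ep^2$ in $h_{ij}/a^2$ is
$2\gamma_{ik}\int V_{(1)}{}^k{}_j\,dt$, which is \eqref{transfer}.
\end{proof}

As an example, take $\gamma_{ij}=e^{2\zeta_0}\delta_{ij}$ and $\Sigma_{ij}=0$, and
measure the curvature perturbation by the local volume,
$\zeta_V=\frac16\ln\det(h_{ij}/a^2)$. The trace of \eqref{transfer} gives
\begin{equation}\label{zetaV}
\zeta_V(t)=\zeta_0-\ep^2\big(I_S-\tfrac16I_T\big)\,e^{-2\zeta_0}
\big[4\partial^2\zeta_0+2(\partial\zeta_0)^2\big]+O(\ep^4).
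\end{equation}
The change contains no derivative-free term, at any order in $\zeta_0$. The bounce
thus preserves the entire long-wavelength profile, including its non-Gaussian
part. Equation~\eqref{transfer} shows that the same is true of gravitational
waves, as was anticipated at linear order in \cite{BKLO}, and that the non-linear
mixing of scalars and tensors is also of order $\ep^2$.

The terms of order $\ep^2$ have counterparts in the formal calculations for
inflation \cite{TK,Frusciante,Takamizu}. In particular, for Galileon models
\eqref{N1} agrees with the lapse of Takamizu and Kobayashi \cite{TK} once the
latter is transformed to constant-field slices. The new content of
Theorem~\ref{th:transfer} is the existence of the solution through the bounce,
the convergence of the series, and the uniform bound on the remainder.

\subsection{Short wavelengths and the apparent singularity}\label{sec:short}

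At linear order we can make the error bound explicit for all wavelengths, and
also see why analyticity is needed. Set $\ep=1$ and consider a scalar mode of
comoving wavenumber $k>0$. Define $\zeta$ by $\delta R=4k^2\zeta/a^2$, which is
the comoving curvature perturbation of \cite{BKLO} up to a sign, and let
$\Pi=3a^3\delta p$. Linearizing \eqref{Rdot}, \eqref{E2} and \eqref{E4} gives
\begin{equation}\label{lin}
\dot\zeta=\theta\,\delta N,\qquad
\dot\Pi=4ak^2(\beta\zeta+\beta_N\delta N),\qquad
\delta N=\frac{\theta\Pi-4ak^2\beta_N\zeta}{a^3D}.
\end{equation}
The momentum constraint fixes the scalar part of $S_{ij}$ and leaves
$(\zeta,\Pi)$ free. We recover at once the known facts that all modes are regular
at $\theta=0$ and have $\dot\zeta=0$ there \cite{BKLO,MRV}. First-order equations
were used for a similar purpose in \cite{Raveendran}.

\begin{proposition}\label{pr:linear}
Let $D>0$, $\mathcal B=\int\omega^2/(a^3D)\,dt$ and
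$x=2k^2\sqrt{\cA_S\mathcal B}$. For every $k$ and every $t\in I$,
\begin{equation}
\big|\zeta(t)-(1+4k^2I_S)\zeta(t_0)-\cA_S\Pi(t_0)\big|
\le(e^x-1-x)\Big(|\zeta(t_0)|+\frac{2\cA_S|\Pi(t_0)|}{x}\Big),
\end{equation}
where the right-hand side is read as zero if $x=0$.
\end{proposition}

\begin{proof}
In terms of $\chi=\Pi/k^2-4a^3J\zeta$, the system \eqref{lin} becomes
\begin{equation}
\frac{d}{dt}\begin{pmatrix}\zeta\\ \chi\end{pmatrix}
=\frac{k^2}{a^3D}
\begin{pmatrix}-\theta\omega&\theta^2\\-\omega^2&\theta\omega\end{pmatrix}
\begin{pmatrix}\zeta\\ \chi\end{pmatrix}.
\end{equation}
The first two terms of the time-ordered exponential give
$(1+4k^2I_S)\zeta(t_0)+\cA_S\Pi(t_0)$. If $x=0$ there are no further terms.
Otherwise fix $t$, put $\mu=\sqrt{\mathcal B/\cA_S}$, and use the norm
$(\zeta^2+\chi^2/\mu^2)^{1/2}$. The generator has rank one and norm
$k^2(\mu\theta^2+\omega^2/\mu)/(a^3D)$, whose integral is $x$. The $n$-th term
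therefore has norm at most $x^n/n!$. Summing over $n\ge2$ and using
$\chi(t_0)/\mu=2\cA_S\Pi(t_0)/x$ gives the result.
\end{proof}

The Cauchy-Schwarz inequality also gives $|4k^2I_S|\le x/2$. The constant mode is
thus preserved whenever $k\ll(\cA_S\mathcal B)^{-1/4}$. Unlike $k\ll a|H|$, this
condition remains meaningful at the bounce.

Away from $\theta=0$, one can eliminate $\Pi$ from \eqref{lin} through
$\Pi=\mathcal G\dot\zeta+4ak^2\beta_N\zeta/\theta$. This gives the familiar
equation
\begin{equation}\label{second}
\frac{d}{dt}\big(\mathcal G\dot\zeta\big)+k^2\mathcal F\zeta=0,\qquad
\mathcal G=\frac{a^3D}{\theta^2},\qquad
\mathcal F=4\frac{d}{dt}\Big(\frac{a\beta_N}{\theta}\Big)-4a\beta ,
\end{equation}
with $c_s^2=a^2\mathcal F/(N^2\mathcal G)$. In the model of \cite{BKLO}, $c_s^2$
is negative near the bounce. Hadamard's classical argument then applies.

\begin{proposition}\label{pr:sharp}
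Suppose that $D>0$ on $I$, and that $c_s^2<0$ at some time when $\theta\neq0$.
Then there are linear initial data on a torus that are smooth, and belong to
every Gevrey class of order greater than one, whose evolution fails to be a
distribution at some time in $I$.
\end{proposition}

\begin{proof}
Choose $[t_a,t_b]$ on which $\theta\neq0$ and $\mathcal F<0$, and solve
\eqref{second} with $\zeta(t_a)=1$, $\dot\zeta(t_a)=0$. The first-order system for
$(\zeta,\mathcal G\dot\zeta)$ has non-negative coefficients. Comparison with
constant coefficients gives $\zeta(t_b)\ge\cosh\lambda k$, where
$\lambda=(t_b-t_a)(\min|\mathcal F|/\max\mathcal G)^{1/2}$. Since
$\Pi(t_a)=O(k^2)$, the propagator of \eqref{lin} obeys
$\|\mathcal T_k(t_b,t_a)\|\ge e^{2\lambda k/3}$ for large $k$.

The system \eqref{lin} is trace-free, so $\det\mathcal T_k=1$ and
$\|\mathcal T_k^{-1}\|=\|\mathcal T_k\|$. As
$\mathcal T_k(t_b,t_a)=\mathcal T_k(t_b,t_0)\mathcal T_k(t_a,t_0)^{-1}$, there is
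$t_*\in\{t_a,t_b\}$ with $\|\mathcal T_k(t_*,t_0)\|\ge e^{\lambda k/3}$ for
infinitely many $k$. Excite these modes in the most amplified direction, with
amplitude $e^{-k/\ln k}$. The data have the stated regularity, while the Fourier
coefficients at $t_*$ grow exponentially.
\end{proof}

\section{Discussion}

We have shown that the passage of long-wavelength perturbations through a
non-singular bounce is a property of the exact field equations. In single-field
descriptions of the bounce that follows an ekpyrotic phase, a frozen curvature
perturbation reappears in the expanding phase with the same spatial profile, up
to the gradient corrections in \eqref{transfer}. The only property of the
background that we used is $D\neq0$. The result therefore applies equally to the
model of \cite{BKLO} and to stable bounces such as that of \cite{MRV}.

For the matter bounce, the non-constant mode is important. By
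Proposition~\ref{pr:linear}, the only change in $\zeta$ that survives as $k\to0$
is $\cA_S\Pi(t_0)$, the effect estimated in \cite{Quintin}.
Theorem~\ref{th:main} covers this mode at finite amplitude, and shows that its
long-wavelength evolution is given exactly by the Bianchi~I equations at each
point. For the theories \eqref{action} and analytic data, this establishes the
decoupling of spatial points postulated in \cite{LLV}, between any two fixed
slices on either side of a regular bounce and with an error of order $\ep^2$.

Our analysis has limits. It is classical, and it does not include further matter
fields or the quintic Galileon terms. We have not evaluated $\ep_*$ for a
particular model, and the majorant method is unlikely to give its best value.
Most importantly, analytic data have exponentially small short-wavelength
content. Proposition~\ref{pr:sharp} shows that a restriction of this kind is
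unavoidable when $c_s^2<0$, in which case short modes must be treated within an
effective theory with a cutoff \cite{KLO}. For bounces with $c_s^2>0$, the result
may extend to smooth data. This would require energy estimates, for which the
system \eqref{system} is a natural starting point.

\appendix

\section{Derivation of the non-linear equations of motion}\label{app:eom}

We use the unitary-gauge Hamiltonian formalism, as in \cite{Lin}. We set $\ep=1$,
and restore it at the end by $h_{ij}\to\ep^{-2}h_{ij}$ at fixed $\pi^i{}_j$.
The momentum conjugate to $h_{ij}$ is $\varpi^{ij}=\frac12\sqrt h\,\pi^{ij}$.
Inverting its definition gives $NK_{ij}=V_{ij}$, which is \eqref{E1} at zero
shift. The Hamiltonian is
\begin{equation}
\mathsf H=\int d^3y\,\sqrt h\,\big(E-\beta R-N^j\nabla_i\pi^i{}_j\big),\qquad
E=\tfrac12\alpha S^2+U .
\end{equation}
Varying $N$ and $N^j$ gives \eqref{E4} and \eqref{E5}. We then set $N^j=0$.

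The function $E$ depends on the metric only through
$\pi^i{}_j=2\varpi^{ik}h_{kj}/\sqrt h$, and
$\partial E/\partial\pi^i{}_j=V^j{}_i$ commutes with $\pi^i{}_j$. Hence
\begin{equation}
\dot\varpi^{ij}=-2\varpi^{ik}V_k{}^j
+\tfrac12\sqrt h\,h^{ij}\big(\pi^{kl}V_{kl}-E\big)
+\sqrt h\,\big(\nabla^i\nabla^j\beta-h^{ij}\nabla^2\beta-\beta G^{ij}\big),
\end{equation}
where $G_{ij}$ is here the Einstein tensor of $h_{ij}$. The first term cancels in
the time derivative of $\varpi^{ik}h_{kj}$. Using $\partial_t\sqrt h=U_p\sqrt h$
and $\pi^{kl}V_{kl}=\alpha S^2+pU_p$, we obtain
\begin{equation}
\dot\pi^i{}_j+U_pS^i{}_j=\big(\tfrac12\alpha S^2-U\big)\delta^i_j
+2\big(\nabla^i\nabla_j\beta-\delta^i_j\nabla^2\beta-\beta G^i{}_j\big).
\end{equation}
The trace and trace-free parts are \eqref{E2} and \eqref{E3}.

To derive \eqref{noether}, let $\xi$ be a time-independent vector field of
compact support. Hamilton's equations, and the invariance of $\mathsf H$ under a
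simultaneous diffeomorphism of $h_{ij}$, $\varpi^{ij}$ and $N$, give
\begin{equation}
\frac{d}{dt}\int\varpi^{ij}\mathcal L_\xi h_{ij}
=-\int\Big(\frac{\delta\mathsf H}{\delta h_{ij}}\mathcal L_\xi h_{ij}
+\frac{\delta\mathsf H}{\delta\varpi^{ij}}\mathcal L_\xi\varpi^{ij}\Big)
=\int\sqrt h\;\cC\,\xi^j\partial_jN .
\end{equation}
The integral on the left equals $-\int\sqrt h\,\xi^j\nabla_i\pi^i{}_j$, and $\xi$
is arbitrary. Once the time derivatives are replaced using
\eqref{E1}--\eqref{E3}, the result is a local differential identity, so it holds
for formal series too.

\section{Proof of the Lemma}\label{app:lemma}

We first remove the term $f$ and then use Cauchy's method of majorants
\cite{Evans}. Let $\Phi_t$ be the flow of $\dot w=f$ from $t_0$ to $t$. By
compactness and the holomorphic dependence of solutions on their initial values,
there is $\delta>0$ such that, for all $t\in I$, $\Phi_t$ is defined and
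holomorphic near the closed $2\delta$-neighborhood of $\cK$. Let $C_0$ bound it on
that closed set. Its Jacobian $\Phi_t'$ solves a linear equation and is
invertible. The field $w=\Phi_t(\tilde w)$ solves \eqref{system} if
\begin{equation}
\partial_t\tilde w=\ep\,\mathsf B^k(t,\tilde w)\,\partial_k\tilde w,\qquad
\mathsf B^k=(\Phi_t')^{-1}\,\mathsf M^k(t,\Phi_t)\,\Phi_t' .
\end{equation}
Write $\tilde w=w_{\rm in}(\eta,y)+u$, treating $\eta$ as an independent parameter
with $|\eta|<\eta_0$. Then
\begin{equation}\label{ueq}
\dot u=\ep\,\big(\mathsf B^k\partial_ku+b\big),\qquad u(t_0)=0,\qquad
b=\mathsf B^k\partial_kw_{\rm in}.
\end{equation}
On the polydisc $|y-y_0|\le r$, $|u|\le r$, the entries of $\mathsf B^k$ and $b$
are holomorphic. They are bounded there by a constant $M$ that depends only on
the system, $\cK$ and $r$, since Cauchy's inequality controls
$\partial_kw_{\rm in}$. Let $z=\sum_k(y^k-y_0^k)$. For every $t$ and $\eta$, the
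Taylor series of each entry is then majorized by that of
$Mr/(r-z-\sum_{A=1}^\ell u_A)$.

Consider the comparison problem
\begin{equation}
\partial_s\Psi=\frac{Mr\,(3\ell\,\partial_z\Psi+1)}{r-z-\ell\Psi},\qquad
\Psi(0,z)=0 .
\end{equation}
Substitution shows that its solution is
\begin{equation}
\Psi=\frac1{4\ell}\Big(r-z-\sqrt{(r-z)^2-8\ell Mrs}\Big)
=\sum_{n\ge1}s^n\Psi_n(z).
\end{equation}
It is holomorphic, with $|\Psi|<r$, for $|z|<r/2$ and $|s|<r/(32\ell M)$.

Now expand $u=\sum_{n\ge1}\ep^nu_n$. We claim that the Taylor series in $y-y_0$
of each component of $u_n$ is majorized by that of $(t-t_0)^n\Psi_n(z)$. Suppose
this holds for $u_1,\dots,u_n$, which is an empty assumption for $n=0$. The
coefficient of $\ep^n$ in $\mathsf B^k\partial_ku+b$ is formed from these
functions by sums, products and differentiation. It is therefore majorized by
$(t-t_0)^n$ times the coefficient of $s^n$ on the right-hand side of the
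comparison problem, which is $(n+1)\Psi_{n+1}$. Integrating in time proves the
claim for $u_{n+1}$.

The series for $u$ thus converges, uniformly in $t\in I$ and locally uniformly in
the other variables, for $|y-y_0|<r/6$ and
\begin{equation}
|\ep|<\ep_1\equiv\frac{r}{32\,\ell M\,(t_1-t_0)} .
\end{equation}
Its sum is holomorphic in $(\ep,\eta,y)$, obeys $|u|<r$, and satisfies the
integrated form of \eqref{ueq}, so it is $C^1$ in $t$. Setting $\eta=\ep$ and
$w=\Phi_t(w_{\rm in}+u)$ completes the proof. \qed

\end{document}
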